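\documentclass[12pt,aps,pre,preprint,amsmath,amssymb]{revtex4}
\def\sech{\mathop{\rm sech}\nolimits}
\def\sgn{\mathop{\rm sgn}\nolimits}
\def\R{{\mathbb R}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cH{{\mathcal H}}
\def\cE{{\mathcal E}}
\def\cJ{{\mathcal J}}
\def\bV{{\bf V}}
\def\bw{{\bf w}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Collapse and its absence after transverse instability
of line solitary waves of the (2+1)-Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of the (2+1)-dimensional ``good'' Boussinesq equation suggest
that transverse instability of a line solitary wave ends in collapse. We
prove that this happens for an interval of wave speeds at which the wave is
stable in one dimension: on the plane and on wide cylinders, arbitrarily
small smooth perturbations become singular in finite time. The proof follows
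a long transverse mode into the nonlinear regime, using a positivity property
of its harmonics, and concludes with a localised virial inequality. We also
give an explicit range of speeds and transverse periods in which the wave is
transversely unstable but no small perturbation collapses.
\end{abstract}

\maketitle

\section{Introduction}

Linear theory can tell whether the crest of a line solitary wave will start
to bend. It cannot tell what the wave turns into, or even whether it stays
smooth. Here the latter question is studied for the ``good'' Boussinesq
equation in two space dimensions,
\begin{equation}\label{B}
u_{tt}=(u-u^2-u_{xx})_{xx}+u_{yy},
\end{equation}
and its line solitary waves
\begin{equation}\label{wave}
u_c=\omega\,U\big(\sqrt\omega\,(x-ct)\big),\qquad
U(x)=\tfrac32\sech^2(x/2),\qquad \omega=1-c^2>0 .
\end{equation}

For perturbations independent of $y$, the waves are stable and nearby
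solutions are global when $\frac12<|c|<1$ \cite{BS}. They are unstable for
$|c|<\frac12$ \cite{L93,AS} and for $|c|=\frac12$ \cite{LOWX}. Collapse in
one dimension can be predicted by concavity arguments \cite{KL,T}, which show
that sufficiently slow waves have arbitrarily small collapsing perturbations
\cite{L95,LOT}. The collapse of unstable waves is also described by exact
solutions \cite{FST,BZ}.

Blyuss, Bridges \& Derks \cite{BBD} showed that the waves with
$\frac12<|c|<1$ are linearly unstable to transverse perturbations. Their
simulations of this instability in a periodic box ended in collapse. They
asked for an analytical method of predicting collapse in two dimensions, and
whether transverse instability produces collapse for all values of the
parameters. Rousset \& Tzvetkov \cite{RT} later proved nonlinear transverse
instability for a class of equations which includes Boussinesq models. Their
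theorems follow the solution until it reaches a fixed distance from the
one-dimensional states, and make no statement about later times. As far as we
know, the evidence for collapse of a longitudinally stable wave of (\ref{B})
has remained numerical. See \cite{GKSS} for recent simulations of a related
system.

In this paper both questions of \cite{BBD} are addressed. The spatial domain
$\Sigma$ is the plane or the cylinder $\Sigma_L=\R\times(\R/L{\mathbb Z})$.
A \emph{perturbation} is a pair $\varphi_0,\varphi_1\in H^\infty(\Sigma)$,
and it defines the initial data
\[
u=u_c+\partial_x\varphi_0,\qquad
u_t=\partial_tu_c+\partial_x\varphi_1\qquad\mbox{at }t=0 .
\]
A solution \emph{collapses} if it exists only up to a finite time, in which
case $\sup|u|$ is unbounded as that time is approached.

\begin{theorem}\label{T1}
There are $c_1>\frac12$ and $L_0$ with the following property. Let $|c|<c_1$,
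and let $\Sigma=\R^2$ or $\Sigma=\Sigma_L$ with $L\ge L_0$. Then for every
$s$ there are perturbations of $u_c$, arbitrarily small in $H^s(\Sigma)$, for
which the solution of (\ref{B}) collapses.
\end{theorem}

\begin{theorem}\label{T2}
Suppose that
\begin{equation}\label{window}
\frac{8\pi}{\sqrt3\,\omega}<L\le\frac{4}{9\,\omega^{3/2}},
\end{equation}
which is possible whenever $\omega<1/(108\pi^2)$. Then $u_c$ is linearly
transversely unstable on $\Sigma_L$, but every perturbation which is small
enough in $H^2\times L^2$ gives a global smooth solution.
\end{theorem}

The substance of Theorem \ref{T1} is the range $\frac12\le|c|<c_1$. For
$|c|>\frac12$ the collapse is a purely two-dimensional effect. Theorem
\ref{T2} shows that, with periodic transverse dependence, instability does not
lead to collapse for all parameter values.

After the preliminaries of \S\ref{S2}, we derive in \S\ref{S3} a virial
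criterion which is localised in $y$. Section \ref{S4} treats the linear
problem near $c=\frac12$. In \S\ref{S5} the solution is expanded in powers of
one long unstable mode, as in Grenier's method \cite{G,RT}, but the whole
series is summed. Its leading coefficients turn out to be positive. (For a
different use of positive coefficients to prove blow-up, see \cite{MS}.) This
allows us to show that a stretch of the crest approaches a universal
one-dimensional solution. The speed of that solution obeys a Riccati law of
the type known for nearly critical KdV solitons \cite{PG,CCP}. Theorem
\ref{T1} is deduced in \S\ref{S6}, and Theorem \ref{T2} is proved in
\S\ref{S7}.

\section{Potential form of the equation}\label{S2}

With $u=\phi_x$, equation (\ref{B}) becomes
\begin{equation}\label{pot}
\phi_{tt}-\phi_{xx}-\phi_{yy}+\phi_{xxxx}+(\phi_x^2)_x=0 .
\end{equation}
By reflection we may take $c\ge0$. Until \S\ref{S7} we use the variables
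$\sqrt\omega(x-ct)$, $\omega y$, $\omega t$ and $\phi/\sqrt\omega$, and call
them $x,y,t,\phi$ again. Then
\begin{equation}\label{sc}
\phi_{tt}-2a\phi_{tx}-\phi_{xx}-\phi_{yy}+\phi_{xxxx}+(\phi_x^2)_x=0,
\qquad a=c/\sqrt\omega .
\end{equation}
The speed $c=\frac12$ corresponds to $a_*=1/\sqrt3$. The wave is the steady
state $\Phi=3\tanh(x/2)$, with $\Phi'=U$, and $\varphi=\phi-\Phi$ satisfies
\begin{equation}\label{pert}
\cL\varphi+(\varphi_x^2)_x=0,\qquad
\cL=\partial_t^2-2a\partial_t\partial_x-\partial_y^2-\partial_x\cM\partial_x,
\qquad \cM=-\partial_x^2+1-2U .
\end{equation}

Let $\cH^s$ be the Sobolev space on $\Sigma$ with Fourier weight
$(1+\xi^4+\eta^2)^{s/4}$. Then $\cH^2\subset L^\infty$. For even $s\ge2$ the
Gagliardo--Nirenberg inequality, applied in each variable, gives
\begin{equation}\label{moser}
\|f^2\|_{\cH^s}\le C\|f\|_{L^\infty}\|f\|_{\cH^s}.
\end{equation}
The constant coefficient part of (\ref{pert}) generates a group on
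$\cH^{s+1}\times\cH^{s-1}$. This group is strongly continuous in $a$, and its
bounds are independent of $a$ because the term $\varphi_{tx}$ does not affect
the energy. The remaining term $(2U\varphi_x+\varphi_x^2)_x$ is a smooth map
from $\cH^{s+1}$ to $\cH^{s-1}$. Duhamel's formula therefore gives a unique
maximal smooth solution. On compact time intervals it depends continuously on
$a$ and on the data in $\cH^3\times\cH^1$. By (\ref{moser}) it can be
continued as long as $u$ stays bounded.

Signals travel in the $y$-direction with speed at most one. Indeed, the
difference $f$ of two solutions satisfies the linear part of (\ref{sc}) with
source $-((u_1+u_2)f_x)_x$. The integral of $f_t^2+f_y^2+f_x^2+f_{xx}^2$ over
$|y|\le y_0-t$ has a boundary flux of favourable sign, so it obeys Gronwall's
inequality. Thus solutions whose data agree for $|y|\le y_0$ agree for
$|y|\le y_0-t$.

\section{Virial criterion for collapse}\label{S3}

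We adapt the concavity method \cite{Lev,KL} so that it detects a collapse
which involves only part of the crest. Let $0\le a\le1$. Regard periodic
solutions as functions on the plane, and write
$[f]=\iint_{\R^2}e^{-|y|}f\,dx\,dy$. Define
\[
I=[\varphi^2],\qquad
H=\tfrac12[\varphi_t^2+\varphi_y^2+\varphi_x\cM\varphi_x]
-\tfrac13[\varphi_x^3].
\]
From (\ref{pert}),
\begin{align*}
H'&=[\sgn(y)\varphi_t\varphi_y]\le\tfrac12[\varphi_t^2+\varphi_y^2],\\
\tfrac12I''&=\tfrac52[\varphi_t^2]
+\tfrac12[\varphi_y^2+\varphi_x\cM\varphi_x]-3H
-2a[\varphi_x\varphi_t]+[\sgn(y)\varphi\varphi_y].
\end{align*}
We have $[\varphi_x\cM\varphi_x]\ge[\varphi_{xx}^2]-2[\varphi_x^2]$ and
$[\varphi_x^2]^2\le I\,[\varphi_{xx}^2]$, so Young's inequality gives
\begin{equation}\label{vir}
\tfrac12I''\ge\tfrac{19}8[\varphi_t^2]+\tfrac14[\varphi_y^2]-3H-42I .
\end{equation}

Suppose that the solution exists on $[0,T+1]$. Choose $M>0$ with
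$M\ge H(0)-2I'(0)$, and put $J=I+M$ and $J^*(t)=\max_{[0,t]}J$. By
(\ref{vir}), the function $\Theta=2I'-H$ satisfies
\[
\Theta'\ge12\Theta-24I'-168I .
\]
Solving this inequality and integrating the term in $I'$ by parts gives
$\Theta\ge-C_TJ^*$, where $C_T$ depends only on $T$. Thus
$H\le2I'+C_TJ^*$. Since $I'^2\le4I[\varphi_t^2]$, (\ref{vir}) now yields
\[
J''\ge\tfrac{19}{16}J'^2/J-12J'-C_T'J^* .
\]
Choose $\Lambda>8$ so that $\frac1{16}q^2\ge12q+C_T'$ for $q\ge\Lambda$.
Suppose that $J=J^*$ and $q=J'/J\ge\Lambda$ at some time in $[0,T]$. From then
on $J$ increases, $J=J^*$, and $q'\ge q^2/8$. Hence $q$ becomes infinite in
less than unit time, which is impossible. It follows that $J'<\Lambda J$
whenever $J=J^*$ on $[0,T]$, and we have the following result.

\begin{proposition}\label{Pvir}
For each $T\ge0$ there is $\Lambda$ such that every solution of (\ref{pert})
on $[0,T+1]$ satisfies
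\[
I'(0)<\Lambda\,(I(0)+M),\qquad
I(t)\le(I(0)+M)\,e^{\Lambda t}\quad(0\le t\le T)
\]
for every positive $M\ge H(0)-2I'(0)$. A solution which violates either
inequality collapses by time $T+1$.
\end{proposition}

\section{Linear analysis near the critical speed}\label{S4}

\subsection{Exact solutions}

The formulas in this subsection are known in substance
\cite{H,AR,BZ,BBD}. We derive them in the form needed later. If $\tau$ is a
linear combination of exponentials $e^{\eta_i}$ with linear phases, Hirota's
identity shows that $\phi=6\partial_x\log\tau$ solves (\ref{sc}) provided that
every $e^{\eta_i-\eta_j}$ solves its linear part. Take
\[
\tau=2\cosh(x/2)-\zeta e^{-mx},\qquad \zeta=e^{\lambda t+iky},
\qquad 0\le m<\tfrac12 .
\]
The condition is $\lambda^2+k^2-2a\lambda\xi-\xi^2+\xi^4=0$ at
$\xi=-m\pm\frac12$, that is,
\begin{equation}\label{disp}
a\lambda=2m\beta,\qquad\lambda^2+k^2=3\beta^2,\qquad\beta=\tfrac14-m^2 .
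\end{equation}
The term linear in $\zeta$ is a mode which decays in $x$:
\[
\cL(\zeta\Psi_m)=0,\qquad
\Psi_m=-3\partial_x\big(e^{-mx}\sech(x/2)\big).
\]
Note that $\Psi_{1/2}=U$. If $a\ge a_*$, then as $m$ runs through
$(0,\frac12)$ we obtain a growth rate $\lambda>0$ for every
$k\in(0,\sqrt3/4)$.

If $a<a_*$, then (\ref{disp}) has the solution
\begin{equation}\label{long}
k=0,\qquad m=\tfrac{\sqrt3}2a,\qquad\lambda=\tfrac{\sqrt3}4(1-3a^2).
\end{equation}
Put $\nu=\frac12-m$, so that $\lambda=\sqrt3\,\nu(1-\nu)$. After a translation
in $x$ and $t$ the nonlinear solution is
\begin{equation}\label{exact}
\phi=6\partial_x\log\big(1-\nu+\nu e^x-e^{\nu x+\lambda t}\big)-3 .
\end{equation}
It is smooth for $t<0$, tends exponentially to a translate of $\Phi$ as
$t\to-\infty$, and collapses at $x=t=0$.

We need a bound on (\ref{exact}) which is uniform in $a$. Let
\[
G=\log(1-\nu+\nu e^x)-\nu x-\lambda t\ge\lambda|t| .
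\]
The function $G_x+\nu$ is positive and changes by a factor less than $3$ on a
unit interval. Hence $G(x)\ge G(x)-G(x-1)\ge\frac13(G_x+\nu)-\nu$, and so
$|G_x|\le3G+4\lambda$. Therefore
\begin{equation}\label{phit}
|\phi_t|=\frac{6\lambda|G_x|}{4\sinh^2(G/2)}\le\frac{18}{|t|}+\frac{24}{t^2}.
\end{equation}
As $a\uparrow a_*$, (\ref{exact}) converges locally to
\begin{equation}\label{star}
\phi_*=6\partial_x\log\big(e^x-1-x-\sqrt3\,t\big)-3,\qquad t<0 .
\end{equation}
Here $\phi_*(t)-\Phi\in H^\infty(\R)$. Its $L^2$ norm tends to infinity as
$t\uparrow0$, because $\phi_*(x,0)\sim12/x$ near $x=0$.

\subsection{Inversion of the linearised operator}

We now write $z$ for the spatial variable, $\|\cdot\|$ for the norm of
$L^2(\R)$, and $\langle f,g\rangle=\int fg\,dz$. The operator $\cM$ has one
negative eigenvalue $-\frac54$, with even normalised eigenfunction $g_0$. Its
kernel is spanned by $U'$, and the rest of its spectrum lies in
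$[\frac34,\infty)$.

Let $U_1$ and $U_2$ be the first two derivatives of
$\omega U(\sqrt\omega z)$ at $\omega=1$. Then $\cM U_1=-U$ and
$\cM U_2=2U_1^2-2U_1$. Differentiating
$\|\omega U(\sqrt\omega\,\cdot)\|^2=6\omega^{3/2}$ gives
\begin{equation}\label{ints}
\|U\|^2=6,\qquad\langle U,U_1\rangle=\tfrac92,\qquad
3\int U_1^2-2\int U_1^3=\tfrac94 .
\end{equation}

Consider functions proportional to $e^{\lambda t+iky}$, with $\lambda>0$ and
$k=\theta\lambda$. On these $\cL$ is given by the bilinear form
\[
b(\psi,f)=\lambda^2(1+\theta^2)\langle\psi,f\rangle
-2a\lambda\langle\psi_z,f\rangle+\langle\cM\psi_z,f_z\rangle
\]
on $H^2(\R)$. We use the norm
$\|\psi\|_\lambda=\lambda\|\psi\|+\|\psi_z\|_{H^1}$ and its dual. In this norm
$b$ is bounded and Lipschitz in $(\theta^2,a)$, uniformly in $\lambda$. With
$\check f(z)=f(-z)$ we have $b(\psi,f)=b(\check f,\check\psi)$. Let
\[
\cE=\{\psi\in H^2:\langle\psi_z,U'\rangle=0\},\qquad
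\mbox{so that}\quad H^2=\cE\oplus{\mathbb C}U .
\]

\emph{Small $\lambda$.} For an even Schwartz function $g$ let
$\cJ g=\frac12(\sgn(z)e^{-\lambda|z|})*g$. This function is odd, so it lies in
$\cE$. Since $\partial_z\cJ g=g-\frac\lambda2e^{-\lambda|z|}*g$, Young's
inequality gives
\begin{equation}\label{J}
\lambda\|\cJ g\|+\|\partial_z\cJ g-g\|_{H^1}\le C\lambda^{1/2}.
\end{equation}
Consequently $b(\cJ g,f)$ and $b(f,\cJ g)$ both equal
$\langle\cM g,f_z\rangle+O(\lambda^{1/2})\|f\|_\lambda$.

For real $\psi\in\cE$ write $\psi_z=\alpha g_0+r$ with $r\perp g_0,U'$. At
$(\theta,a)=(0,a_*)$ and for small $\lambda$,
\[
b(\psi,\psi-2\alpha\cJ g_0)=\lambda^2\|\psi\|^2+\tfrac54\alpha^2
+\langle\cM r,r\rangle+O(\lambda^{1/2})\|\psi\|_\lambda^2
\ge C^{-1}\|\psi\|_\lambda^2 .
\]
Reflection gives the same bound for the transposed form. Thus $b$ is
invertible on $\cE$, uniformly for $\lambda\le\delta_0$, say. By perturbation
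this remains true for $(\theta^2,a)$ in a fixed complex neighbourhood of
$(0,a_*)$.

There is therefore a unique $S\in\cE$ such that $Y=S+U/\lambda$ satisfies
$b(Y,f)=0$ for all $f\in\cE$. Explicitly,
\[
b(S,f)=-2a\langle U,f_z\rangle-\lambda(1+\theta^2)\langle U,f\rangle .
\]
The last term is $O(\lambda^{1/2})\|f\|_\lambda$, because
$\sup|f|^2\le\|f\|\|f_z\|$. Comparing $S$ with $2a\cJ U_1$, we find
\begin{equation}\label{S}
\lambda\|S\|+\|S_z-2aU_1\|_{H^1}\le C\lambda^{1/2}.
\end{equation}
Put $\Delta=b(Y,\check Y)=b(Y,U)/\lambda$. Since $b(f,\check Y)=0$ for
$f\in\cE$, the equation $\cL(wY+\tilde\psi)=h$ with $\tilde\psi\in\cE$ splits
into
\begin{equation}\label{split}
b(\tilde\psi,f)=\langle h,f\rangle\quad(f\in\cE),\qquad
\Delta\,w=\langle h,\check Y\rangle .
\end{equation}
So $\cL$ is invertible exactly when $\Delta\neq0$. By (\ref{ints}) and
(\ref{S}),
\[
\Delta=(1+\theta^2)(6+\lambda\langle S,U\rangle)-2a\langle S_z,U\rangle
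=6(1+\theta^2-3a^2)+O(\lambda^{1/2}).
\]
The remainder is holomorphic in $(\theta^2,a)$, so its derivatives in these
variables are also $O(\lambda^{1/2})$. At the point (\ref{long}) we have
$\Delta=0$, so there the remainder equals $-8\sqrt3\,\lambda$. Hence
\begin{equation}\label{Delta}
-\Delta=8\sqrt3\,\lambda+6(3a^2-1-\theta^2)
+O\big(\lambda^{1/2}(\lambda+|\theta|^2+|a-a_*|)\big).
\end{equation}

\emph{$\lambda$ away from zero.} Let $(\theta,a)=(0,a_*)$, and suppose that
$\cL\psi=0$ with $\psi$ real. Testing with $U$ gives
$\lambda\langle\psi,U\rangle=2a_*\langle\psi_z,U\rangle$. By Cauchy--Schwarz,
\[
\lambda^2\|\psi\|^2\ge\tfrac29\langle\psi_z,U\rangle^2 .
\]
Next, $\langle\cM U_1,U_1\rangle=-\frac92$ and $\cM$ has only one negative
direction. So $\cM\ge0$ on the $\cM$-orthogonal complement $U^\perp$ of
$U_1$, which gives
\[
\langle\cM\psi_z,\psi_z\rangle\ge-\tfrac29\langle\psi_z,U\rangle^2 .
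\]
As $b(\psi,\psi)=0$, both inequalities are equalities. Then $\psi$ is a
multiple of $U$, so $\langle\psi_z,U\rangle=0$ and $\psi=0$.

The operator $\cL$ is a compact perturbation of an invertible operator with
constant coefficients, so it is invertible. For large $\lambda$ the form $b$
is uniformly coercive. We conclude that \emph{for each $\delta>0$ the inverse
of $\cL$ is bounded uniformly in $\lambda\ge\delta/2$, provided that
$(\theta,a)$ is close enough to $(0,a_*)$}.

\section{Nonlinear development of a long transverse mode}\label{S5}

\subsection{Expansion in harmonics}

Call a pair $(\beta,a)$ \emph{admissible} if $\beta>0$ is small and
$|3a^2-1|\le4\beta$. The corresponding mode (\ref{disp}) has growth rate and
wavenumber
\begin{equation}\label{adm}
\epsilon=\frac{2m\beta}a\sim\sqrt3\,\beta,\qquad
k=\frac\beta a\sqrt{3a^2-1+4\beta}.
\end{equation}
Thus $\theta_1=k/\epsilon$ satisfies $\theta_1^2+|a-a_*|\le C\epsilon$. This
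family contains transverse modes of longitudinally stable waves, for which
$3a^2>1$. It also contains the one-dimensional modes (\ref{long}), for which
$3a^2-1=-4\beta$. Constants below are uniform over the family.

Let $X(y,t)$ be the lag of the crest, and write
\begin{equation}\label{ans}
\phi=\Phi(z)+\psi(z,y,t),\qquad z=x+X,\qquad \psi(\cdot,y,t)\in\cE,
\qquad w=X_t,\quad p=X_y .
\end{equation}
Equation (\ref{sc}) becomes
\begin{equation}\label{mod}
\cL(\psi+XU)+\partial_zN_0+\partial_tN_1+\partial_yN_2=0,
\end{equation}
where $N_1=w\psi_z$, $N_2=-p\psi_z$ and
\[
N_0=\psi_z^2+w\psi_t-p\psi_y-2aw\psi_z+(w^2-p^2)(U+\psi_z).
\]
Multiplying (\ref{sc}) by $\phi_x$ gives the momentum balance
$\partial_t\int(\phi_x\phi_t-a\phi_x^2)\,dx=\partial_y\int\phi_x\phi_y\,dx$.
In the new variables it reads
\begin{equation}\label{mom}
\langle\cL(\psi+XU),U\rangle+P_t-F_y=0,
\end{equation}
with
\begin{align*}
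P&=\langle\psi_z,\psi_t\rangle+2w\langle U,\psi_z\rangle
+(w-a)\langle\psi_z,\psi_z\rangle,\\
F&=\langle\psi_z,\psi_y\rangle+2p\langle U,\psi_z\rangle
+p\langle\psi_z,\psi_z\rangle .
\end{align*}
Only integration by parts in $z$ is involved, so (\ref{mom}) also holds for
formal series solutions of (\ref{mod}). Collect the unknowns and the nonlinear
terms as
\begin{align*}
V&=(w,p,\psi_z,\psi_t,\psi_y)\in{\mathbb C}^2\times H^1\times L^2\times L^2,\\
\Xi(V)&=(N_0,N_1,N_2,P,F)\in(L^2)^3\times{\mathbb C}^2 .
\end{align*}
The map $\Xi$ is the sum of a bounded quadratic map $\Xi^{(2)}$ and a bounded
cubic map.

We seek $X$ and $\psi$ as power series in $e^{\epsilon t+iky}$ and
$e^{\epsilon t-iky}$ without constant term. A subscript $n=(n_+,n_-)$ denotes
the coefficient of $e^{\lambda_n(t+i\theta_ny)}$, where
\[
|n|=n_++n_-,\qquad\lambda_n=|n|\epsilon,\qquad
\theta_n=\theta_1\,(n_+-n_-)/|n| .
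\]
For $|n|=1$ we take both functions $\psi_n+X_nU$ to be the same positive
multiple of $\Psi_m$. Then $w_n>0$, since $m$ is close to $\frac12$.

Since $\Delta$ vanishes for $|n|=1$, subtracting two instances of
(\ref{Delta}) gives
\[
-\Delta_n=8\sqrt3(\lambda_n-\epsilon)+6(\theta_1^2-\theta_n^2)
+O(\lambda_n^{3/2}).
\]
The transverse term is nonnegative and is $O(\epsilon)$. So for a small fixed
$\delta\le\delta_0$,
\begin{equation}\label{den}
C^{-1}\lambda_n\le-\Delta_n\le C\lambda_n\qquad(|n|\ge2,\ \lambda_n\le\delta).
\end{equation}
By \S\ref{S4}, $\cL$ is then invertible at every $|n|\ge2$ once $\epsilon$ is
small in terms of $\delta$. Hence (\ref{mod}) determines all the coefficients
recursively. The $X_n$ and $\psi_n$ are real and symmetric under
$n_+\leftrightarrow n_-$, and $\psi_n\in H^\infty$.

By (\ref{split}) and (\ref{mom}) the recursion takes the form
\begin{align}
V_n&=w_ne+R\,\Xi_n,\qquad-\Delta\,w_n=\ell\,\Xi_n
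&&(\lambda_n\le\delta),\label{low}\\
V_n&=\tilde R\,\Xi_n&&(\lambda_n\ge\delta/2),\label{high}
\end{align}
where
\begin{align*}
e&=(1,\,i\theta,\,S_z,\,\lambda S,\,i\theta\lambda S),\\
\ell\,\Xi&=-\langle N_0,\partial_z\check S\rangle
+\langle N_1+i\theta N_2,\lambda\check S\rangle+P-i\theta F .
\end{align*}
The multipliers $e,\ell,R,\tilde R$ are evaluated at $(\lambda_n,\theta_n,a)$.
They are uniformly bounded, norm-continuous in $\lambda>0$, and uniformly
Lipschitz in $(\theta,a)$. For $\tilde R$ this uses
$(1+\lambda)|X|\le C\|\psi+XU\|_\lambda$. Only the bounds on $\tilde R$ depend
on $\delta$.

By (\ref{S}), $e=e_0+O(\lambda_n^{1/2})$ and
$\ell=\ell_0+O(\lambda_n^{1/2})$, where
\[
e_0=(1,0,2a_*U_1,0,0),\qquad\ell_0\,\Xi=2a_*\langle N_0,U_1\rangle+P .
\]
At $a=a_*$, (\ref{ints}) gives
\begin{align}
\ell_0\,\Xi^{(2)}(e_0)
&=2a_*\langle4a_*^2U_1^2-4a_*^2U_1+U,\,U_1\rangle+18a_*-4a_*^3\|U_1\|^2
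\nonumber\\
&=27a_*-9a_*^3=8\sqrt3 .\label{coef}
\end{align}
Comparison with (\ref{Delta}) suggests that the harmonics with
$\epsilon\ll\lambda_n\ll1$ obey $w_t\approx w^2$. The rest of this section
makes that precise.

\subsection{Positivity and convergence}

We claim that, for small $\delta$ and all $\lambda_n\le\delta$,
\begin{equation}\label{pos}
w_n>0,\qquad\|V_n-w_ne_0\|\le C\lambda_n^{1/2}w_n,\qquad
C^{-1}\lambda_nw_n\le(w^2)_n\le C\lambda_nw_n,
\end{equation}
where the lower bound on $(w^2)_n$ is asserted only for $|n|\ge2$.

The claim holds for $|n|=1$. Assume it at all lower orders with a constant
$K\ge1$. Then $(w^3)_n\le K\lambda_n(w^2)_n$. If $K\delta^{1/2}\le1$, it
follows that
\[
\Xi_n=\big(\Xi^{(2)}(e_0)+O(K\lambda_n^{1/2})\big)(w^2)_n,
\]
with an implied constant independent of $K$. By (\ref{low}) and (\ref{coef}),
\[
-\Delta_nw_n=\big(8\sqrt3+O(K\delta^{1/2})\big)(w^2)_n .
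\]
If $K\delta^{1/2}$ is small, the bracket lies between $13$ and $15$. Then
(\ref{den}) and (\ref{low}) give (\ref{pos}) at order $n$, with a constant
independent of $K$ and $\delta$. Choosing $K$ larger than that constant, and
then $\delta$ small, closes the induction. The number $\delta$ is now fixed.

Let $\chi(\lambda)$ be a continuous function with values in $[0,1]$, equal to
$1$ for $\lambda\le\delta/2$ and to $0$ for $\lambda\ge\delta$. With
$\hat R=\chi R+(1-\chi)\tilde R$ we have, for every $n$,
\begin{equation}\label{all}
V_n=\chi w_ne+\hat R\,\Xi_n .
\end{equation}
The coefficient $w_n$ is homogeneous of degree $|n|$ in the amplitude of the
initial mode. We may therefore choose that amplitude, or equivalently the
origin of time, so that $\sum\chi(\lambda_n)w_n=\rho$, where $\rho>0$ is small
and fixed. The partial sums $v_i=\sum_{|n|\le i}\|V_n\|$ satisfy
$v_i\le C\rho+C(v_{i-1}^2+v_{i-1}^3)$. Hence $\sum\|V_n\|\le2C\rho$.

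The series for $X$ and $\psi$ therefore converge for $t<0$, the latter in
$H^2$, together with all derivatives in $t$ and $y$. Equation (\ref{mod})
expresses $\psi_{zzzz}$ through terms with at most two $z$-derivatives, so
$\psi$ lies in every $H^s$. We obtain a real smooth solution of (\ref{sc}).
It has period $2\pi/k$ in $y$, or is independent of $y$ if $k=0$. As
$t\to-\infty$, $\phi-\Phi$ and all its derivatives are $O(e^{\epsilon t})$ in
$L^2_x$, uniformly in $y$. We call it the \emph{solution generated by the
mode}.

Let $s(\lambda)=\sum_{\lambda_n\le\lambda}w_n$. Summing the last inequalities
of (\ref{pos}) gives
\begin{align*}
s(\lambda/2)^2&\le C\lambda\,s(\lambda)&&(\lambda\le\delta),\\
s(\lambda)-s(\lambda/2)&\le C\lambda^{-1}s(\lambda)\,s(\lambda/2)
&&(2\epsilon\le\lambda\le\delta).
\end{align*}
For the second line, note that in each product one of the two growth rates is
at most $\lambda/2$. That line can be written
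$1/s(\lambda/2)\le1/s(\lambda)+C/\lambda$. We iterate both inequalities
downwards, starting from $s(\delta/2)\le\rho\le s(\delta)$. The result is
\begin{equation}\label{cdf}
\sum_{\lambda_n\le\lambda}\|V_n\|\le C\lambda\quad(\lambda>0),\qquad
s(\lambda)\ge C^{-1}\lambda\quad(2\epsilon\le\lambda\le\delta).
\end{equation}

\subsection{The long-wave limit}

Take any sequence of admissible pairs with $\beta_j\to0$. Form the measures
\[
\bV^j=\sum_nV_n\,\delta_{\lambda_n},\qquad
\sigma^j=\sum_n\chi(\lambda_n)w_n\,\delta_{\lambda_n}
\]
on $(0,\infty)$, where $\delta_{\lambda_n}$ is a unit point mass. The Laplace
transform $\int e^{\lambda t}d\bV^j$ is the value of $V$ at $y=0$. Products
inside $\Xi$ now mean convolutions. The measures $\sigma^j$ are positive, and
they are tight by (\ref{cdf}). Along a subsequence they converge weakly to a
measure $\sigma$.

From here on the multipliers and $\Xi$ are evaluated at $(\theta,a)=(0,a_*)$.
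By (\ref{all}) and the Lipschitz bounds,
\[
\bV^j=e\,\sigma^j+\hat R\,\Xi(\bV^j)+o(1)
\]
in total variation. For small $\rho$ the map
$\bV\mapsto e\sigma^j+\hat R\,\Xi(\bV)$ is a contraction on the ball of radius
$2C\rho$, uniformly in $j$. Integrate one of its Picard iterates against a
bounded continuous function $f$. The result is a finite sum of integrals of
bounded, norm-continuous kernels against products
$\sigma^j\otimes\dots\otimes\sigma^j$. Such integrals converge in norm as
$j\to\infty$. Hence $\int f\,d\bV^j\to\int f\,d\bV$ in norm, where $\bV$ is
the fixed point belonging to $\sigma$. The same argument applies to
$\Xi(\bV^j)$ and to operator-valued $f$.

Let $\bw$ be the first component of $\bV$. Passing to the limit in
(\ref{low}), (\ref{high}) and (\ref{all}), we obtain
\begin{equation}\label{lim}
\bV=\chi e\,\bw+\hat R\,\Xi(\bV),\qquad\bw=\Gamma\,\Xi(\bV).
\end{equation}
Here $\Gamma$ is $-\chi\ell/\Delta$ plus the first component of
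$(1-\chi)\tilde R$. By (\ref{S}) and (\ref{Delta}),
\begin{equation}\label{ker}
\chi e=e_0+O\big(\min(1,\lambda^{1/2})\big),\qquad
\Gamma=\frac{\ell_0}{8\sqrt3\,\lambda}+O(1+\lambda^{-1/2}).
\end{equation}
The measure $\bw$ is real, and it is positive on $(0,\delta)$. By (\ref{cdf}),
\begin{equation}\label{limb}
|\bV|(0,\lambda]\le C\lambda\quad(\lambda>0),\qquad
\bw(0,\lambda]\ge C^{-1}\lambda\quad(\lambda<\delta).
\end{equation}

This convergence carries over to the solutions. For $t<0$, $V$ and its time
derivatives converge at $y=0$, while all $y$-derivatives of $V$ are
$O(\theta_1)$ uniformly in $y$. By (\ref{pos}),
$\|\psi_n\|\le C\lambda_n^{-1/2}w_n$ for $\lambda_n\le\delta$. So by
(\ref{cdf}) the modes with $\lambda_n\le\lambda$ contribute $O(\lambda^{1/2})$
to $\psi$, and $\psi$ itself converges in $H^2$. Equation (\ref{mod}) then
gives convergence in every $H^s$.

Translate each solution in $x$ so that $X(0,-1)=0$. Then $\phi^j-\Phi$
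converges with all derivatives in $L^2_x$, locally uniformly in $y\in\R$ and
$t<0$. The limit is a solution of (\ref{sc}) with $a=a_*$. It is independent
of $y$ and determined by $\bV$. Since $|X(y,-1)|\le C|y|$, we also have
\begin{equation}\label{growth}
\|\phi^j-\Phi\|_{H^2_x}+\|\phi^j_t\|_{L^2_x}+\|\phi^j_y\|_{L^2_x}
\le C(1+|y|)\qquad\mbox{at }t=-1 .
\end{equation}

\subsection{Uniqueness of the limit}

The system (\ref{lim}) is invariant under the time translations
$\bV\mapsto e^{\lambda h}\bV$. We show that any two limits differ by such a
translation. As in the Borel-plane theory of ordinary differential equations
\cite{Cos}, we work with norms adapted to convolution. For large $T$ put
\[
\|\mu\|_\alpha=\sup_{t\le-T}|t|^\alpha\int e^{\lambda t}\,d|\mu|(\lambda).
\]
With constants independent of $T$, here and in the rest of this subsection,
\begin{equation}\label{rules}
\|\mu*\mu'\|_{\alpha+\gamma}\le\|\mu\|_\alpha\|\mu'\|_\gamma,\qquad
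\|\mu\|_\alpha\le T^{-\gamma}\|\mu\|_{\alpha+\gamma},\qquad
\|\lambda^{-\gamma}\mu\|_\alpha\le C\|\mu\|_{\alpha+\gamma}
\end{equation}
for $\alpha,\gamma>0$. The last inequality follows from
$\lambda^{-\gamma}=C\int_0^\infty e^{-\lambda s}s^{\gamma-1}ds$. By
(\ref{limb}), $\|\bV\|_1\le C$. A light letter will denote the Laplace
transform of the corresponding bold measure.

\emph{The Riccati equation.} Put ${\bf r}=\bw-\lambda^{-1}\bw*\bw$. By
(\ref{lim}) and (\ref{coef}),
\[
{\bf r}=\Big(\Gamma-\frac{\ell_0}{8\sqrt3\,\lambda}\Big)\Xi(\bV)
+\frac{\ell_0}{8\sqrt3\,\lambda}\Big(\Xi(\bV)-\Xi^{(2)}(e_0\bw)\Big).
\]
In the last bracket substitute
$\bV-e_0\bw=(\chi e-e_0)\bw+\hat R\,\Xi(\bV)$. By (\ref{ker}), ${\bf r}$ is
then a quadratic expression in $\bV$ with kernel $O(1+\lambda^{-1/2})$, plus
cubic and quartic expressions with kernels $O(1+\lambda^{-1})$. Here $\lambda$
is the sum of the arguments. For two solutions with $\|\bV_i\|_1\le C$, the
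first equation of (\ref{lim}) gives
$\|\bV_1-\bV_2\|_{3/2}\le C\|\bw_1-\bw_2\|_{3/2}$. Therefore (\ref{rules})
yields
\begin{equation}\label{r}
\|{\bf r}\|_{3/2}\le C,\qquad
\|{\bf r}_1-{\bf r}_2\|_{3/2}\le CT^{-1/2}\|\bw_1-\bw_2\|_{3/2}.
\end{equation}

The transforms satisfy $w'=w^2+r'$. Since
$\lambda e^{\lambda t}\le C|t|^{-1}e^{\lambda t/2}$, we have
$r'=O(|t|^{-5/2})$. By (\ref{limb}), $w\ge C^{-1}/|t|$ for large $|t|$. Thus
$(1/w)'=-1+O(|t|^{-1/2})$, and
\begin{equation}\label{asym}
w(t)=|t|^{-1}+g(t),\qquad g(t)=O(|t|^{-3/2})\quad\mbox{as }t\to-\infty .
\end{equation}

\emph{A linear estimate.} Suppose that $v'-2v/|t|=f'$ for $t<-T$, where
$\|{\bf f}\|_{3/2}<\infty$. We claim that $v$ is the transform of a measure
with
\begin{equation}\label{lin}
\|{\bf v}\|_{3/2}\le C\big(\|{\bf f}\|_{3/2}+T^{3/2}|v(-T)|\big).
\end{equation}
Division by $|t|$ corresponds to convolution with Lebesgue measure
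$d\lambda$. Hence a particular solution is
\[
{\bf v}_0={\bf f}
+2\lambda\Big(\int_{1/T}^\lambda s^{-2}\,d{\bf f}(s)\Big)d\lambda .
\]
For $t\le-T$, the integral of $e^{\lambda t}$ against the variation of the
second term is at most
\[
\int_{s\le1/T}\min\big(1,2(st)^{-2}\big)\,d|{\bf f}|(s)
+4\int_{s>1/T}e^{st}\,d|{\bf f}|(s).
\]
Since $|{\bf f}|(0,s]\le3\|{\bf f}\|_{3/2}s^{3/2}$ for $s\le1/T$, this is at
most $C\|{\bf f}\|_{3/2}|t|^{-3/2}$. The homogeneous solution $t^{-2}$ is the
transform of $\lambda\,d\lambda$, whose norm is $T^{-1/2}$. Adding the
multiple which matches the value at $-T$ proves (\ref{lin}).

\emph{Comparison.} The function $g$ in (\ref{asym}) satisfies
$g'-2g/|t|=g^2+r'$. Consider the map which sends a measure $\tilde{\bf g}$ to
the solution ${\bf v}$ of the linear problem with
\[
{\bf f}=\lambda^{-1}\tilde{\bf g}*\tilde{\bf g}+{\bf r},\qquad v(-T)=g(-T).
\]
By (\ref{rules}),
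\begin{equation}\label{bil}
\|\lambda^{-1}\mu*\mu'\|_{3/2}\le CT^{-1/2}\|\mu\|_{3/2}\|\mu'\|_{3/2}.
\end{equation}
So by (\ref{r})--(\ref{lin}) the map is a contraction on a ball of fixed
radius when $T$ is large. The transform of its fixed point solves the same
initial value problem as $g$, and hence equals $g$. Since a measure is
determined by its transform, ${\bf g}=\bw-d\lambda$ satisfies
$\|{\bf g}\|_{3/2}\le C$.

Now take two limits $\bV_1$ and $\bV_2$. By (\ref{asym}) there is
$h=O(T^{1/2})$ with $w_1(-T)=w_2(-T+h)$. Replace $\bV_2$ by
$e^{\lambda h}\bV_2$. The bounds $\|\bV_2\|_1+\|{\bf g}_2\|_{3/2}\le C$
persist, because they hold with $T/2$ in place of $T$ and
$\int e^{\lambda t}|e^{\lambda h}-1|\,d\lambda\le2|h|/t^2$. The difference
$v=w_1-w_2$ satisfies
\[
v'-2v/|t|=(g_1+g_2)v+(r_1-r_2)',\qquad v(-T)=0 .
\]
By (\ref{r}), (\ref{lin}) and (\ref{bil}),
$\|{\bf v}\|_{3/2}\le CT^{-1/2}\|{\bf v}\|_{3/2}<\infty$. For large $T$ this
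forces $\bw_1=\bw_2$, and so $\bV_1=\bV_2$.

\subsection{Identification of the limit}

By uniqueness it is enough to compute the limit along one sequence, and we
choose one with $k=0$. Before translation, the solution (\ref{exact}) is
analytic in $\zeta=e^{\epsilon t}$ near $0$ and in $x$ in a strip, and its
difference from $\Phi$ decays exponentially in $x$. The implicit function
theorem puts it in the form (\ref{ans}), with convergent series in $\zeta$
whose first term is $\zeta\Psi_m$. The first term determines all the others.
So the solution $\phi^j$ generated by the mode is (\ref{exact}), with its
singularity moved to some point $(x_j,T_j)$, where $T_j\ge0$.

In the limit, (\ref{lim})--(\ref{limb}) give $V=we_0+O(|t|^{-3/2})$. By
(\ref{asym}), $\phi_t=\psi_t+w(U+\psi_z)$ does not vanish identically. Hence
$T_j$ is bounded, by (\ref{phit}). The $x_j$ are also bounded. Otherwise, since
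$\phi^j_x(\cdot,-1)$ converges in $L^2$, its translates by $x_j$ would tend
weakly to zero along a subsequence, contrary to (\ref{star}). The limit is
therefore a translate of $\phi_*$, and we have proved the following.

\begin{proposition}\label{Plim}
Let $\phi^j$ be the solutions generated by admissible modes with
$\beta_j\to0$, normalised as above. They satisfy (\ref{growth}). Along a
subsequence there are $x_0$ and $T_*\ge0$ such that
$\phi^j-\phi_*(x-x_0,t-T_*)$ tends to zero with all derivatives in $L^2_x$,
locally uniformly in $y\in\R$ and $t<0$.
\end{proposition}

\section{Post-instability collapse}\label{S6}

Suppose that there were admissible pairs with $\beta_j\to0$ whose solutions
$\phi^j$ exist for all time. Pass to the subsequence of Proposition
\ref{Plim}, and call the limit $\phi^\infty$. By (\ref{growth}), the
quantities $I$, $I'$ and $H$ are bounded at $t=-1$. Proposition \ref{Pvir}
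then gives
\begin{equation}\label{apri}
\int_{-1}^1\|\phi^j(\cdot,y,t)-\Phi\|^2\,dy\le C\qquad(-1\le t\le T_*),
\end{equation}
with $C$ independent of $j$ and $t$.

Let $y_0=T_*+3$. Take a smooth cut-off $\vartheta(y)$ which equals $1$ for
$|y|\le y_0$ and is supported in $|y|<2y_0$. On the cylinder of period $4y_0$,
the Cauchy data of $\phi^\infty+\vartheta(\phi^j-\phi^\infty)$ at $t=-1$
converge to those of $\phi^\infty$. Fix $t_1<T_*$. By continuous dependence,
the solutions with these data and with $a=a_j$ converge to $\phi^\infty$ on
$[-1,t_1]$. By the finite speed of propagation they coincide with $\phi^j$ for
$|y|\le1$. So (\ref{apri}) bounds $\|\phi^\infty(t_1)-\Phi\|$ independently of
$t_1<T_*$. This contradicts the collapse of (\ref{star}), and we have the
following result.

\begin{proposition}\label{Pcol}
There is $\beta_0>0$ such that the solution generated by any mode with
$0<\beta\le\beta_0$ and $|3a^2-1|\le4\beta$ collapses.
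\end{proposition}

We can now prove Theorem \ref{T1}. Define $c_1>\frac12$ by
$3a^2-1=2\beta_0$. If $\frac12\le c<c_1$, every $\beta\in[\beta_0/2,\beta_0]$
is admissible. Over this interval the wavenumber (\ref{adm}) at least doubles,
starting from a value which is bounded below. So for $L\ge L_0$ one of these
wavenumbers is a multiple of $2\pi/(\omega L)$. Proposition \ref{Pcol} then
gives a collapsing solution of period $\omega L$ in the scaled variables, that
is, of period $L$ in the original ones. If $c<\frac12$ we use the exact
solution (\ref{exact}) instead. In both cases $\varphi$ and $\varphi_t$ tend
to zero exponentially in every $H^s$ as $t\to-\infty$. Their values at a very
negative time $t_0$ are the required perturbations on the cylinder.

For the plane, let $t_b$ be the collapse time of one such periodic solution.
Multiply $(\varphi,\varphi_t)$ at time $t_0$ by a cut-off in $y$ which equals
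$1$ for $|y|\le L+t_b-t_0$ and falls to zero over a unit distance. The
$H^s(\R^2)$ norm of the result is at most $C|t_0|^{1/2}$ times an
exponentially small factor, so it tends to zero as $t_0\to-\infty$. As long as
the planar solution exists before $t_b$, it agrees with the periodic one on a
full period. The periodic solution becomes unbounded at $t_b$, so the planar
one collapses no later than $t_b$. This proves Theorem \ref{T1}.

\section{Transverse instability without collapse}\label{S7}

We return to the variables of (\ref{pot}) and assume (\ref{window}). The
wavenumber $2\pi/L$ has scaled value $2\pi/(\omega L)<\sqrt3/4$. Since
$a>a_*$, it is unstable by (\ref{disp}). It remains to prove global existence.
We first trap the solution in a potential well, in the manner of \cite{PS},
and then show that a trapped solution stays smooth.

Norms in this section are taken over $\Sigma_L$. Put $A=\|u_x\|^2$,
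$B=\|u\|^2$, $K=\|\phi_y\|^2$ and $Q=A+B+K$. The energy
\[
E=\tfrac12\|\phi_t\|^2+\tfrac12Q-\tfrac13\iint u^3\,dx\,dy
\]
is finite and conserved. The function $\mu(y)=\int u^2dx$ has
$\mu'=-2\int u_x\phi_y\,dx$. By periodicity, $\max\mu\le B/L+\sqrt{AK}$. For
each $y$ we also have $\int|u|^3dx\le\mu^{5/4}(\int u_x^2dx)^{1/4}$.
H\"older's inequality now gives
\begin{align*}
\iint|u|^3&\le(\max\mu)^{1/2}B^{3/4}A^{1/4}
\le L^{-1/2}B^{5/4}A^{1/4}+B^{3/4}A^{1/2}K^{1/4}\\
&\le\big(L^{-1/2}+432^{-1/4}\big)Q^{3/2}\le\tfrac14Q^{3/2},
\end{align*}
because (\ref{window}) forces $L>10^4$. Thus
\[
E\ge\tfrac12\|\phi_t\|^2+\tfrac12Q-\tfrac1{12}Q^{3/2}.
\]
At $Q=16$ the last two terms add up to $\frac83$. So the conditions
$E<\frac83$ and $Q<16$ are preserved by the flow, and they bound
$\|\phi_t\|^2+Q$. For the wave itself,
\[
E=L\big(6\omega^{3/2}-\tfrac{24}5\omega^{5/2}\big)<\tfrac83,\qquad
Q=L\big(6\omega^{3/2}+\tfrac65\omega^{5/2}\big)<4 .
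\]
Hence both conditions hold for all perturbations which are small in
$H^2\times L^2$.

The energy does not control $\sup|u|$, so we combine dispersion with a
logarithmic argument of Brezis--Gallou\"et type \cite{BG}. Constants may now
depend on $L$. Let $\Omega$ be the multiplier
$(\xi^2+\xi^4+\eta^2)^{1/2}$, and let $Z=\Omega\phi+i\phi_t$. Then
\[
Z_t=-i\Omega Z-i(u^2)_x,\qquad u=\partial_x\Omega^{-1}\Re Z,\qquad
\|Z\|^2=\|\phi_t\|^2+Q\le C .
\]
For $|\xi|\ge1$ one has $\Omega_{\xi\xi}\ge\xi^2/\Omega$. Fix $\eta$ and a
dyadic block $N\le|\xi|<2N$ with $N\ge1$. By van der Corput's lemma, the kernel
of $e^{-it\Omega}$ on this block is at most
$C(N^2+|\eta|)^{1/2}N^{-1}|t|^{-1/2}$. The $TT^*$ argument and the
Hardy--Littlewood--Sobolev inequality show that
$\partial_x\Omega^{-1}e^{-it\Omega}$, restricted to the block, maps $L^2_x$ to
$L^4_tL^\infty_x$ with norm at most
\[
CN^{1/2}(N^2+|\eta|)^{-3/4}.
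\]
The sum of the squares of these norms over $\eta\in(2\pi/L){\mathbb Z}$ is
bounded independently of $N$. On $|\xi|\le1$ the symbol $\xi/\Omega$ is square
integrable. By Cauchy--Schwarz in $\eta$ and $N$, on time intervals of length
at most one,
\begin{equation}\label{str}
\big\|{\bf 1}_{|\xi|<4^j}\,\partial_x\Omega^{-1}e^{-it\Omega}f
\big\|_{L^4_tL^\infty_{x,y}}\le C\sqrt j\,\|f\|\qquad(j\ge1).
\end{equation}
The frequencies $|\xi|\ge4^j$ contribute at most $C2^{-j}\|u\|_{\cH^2}$ to
$\sup|u|$, and $\|u\|_{\cH^2}\le C\|Z\|_{\cH^1}$.

Suppose that the solution collapses, so that $\|Z\|_{\cH^1}$ is unbounded in
finite time. For large $j$ let $t_j$ be the first time at which this norm
equals $2^j$. Put $h_j=t_{j+1}-t_j$, which tends to zero, and
$q_j=\int_{t_j}^{t_{j+1}}\sup|u|\,dt$. By (\ref{moser}) and Gronwall's
inequality, $q_j\ge C^{-1}$. On the other hand $\|(u^2)_x\|\le C\sup|u|$. So
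Duhamel's formula, (\ref{str}) and H\"older's inequality in time give
\[
q_j\le Ch_j^{3/4}\sqrt j\,(1+q_j).
\]
Hence $h_j\ge C^{-1}j^{-2/3}$ and $\sum h_j=\infty$, a contradiction. The same
argument applies backwards in time. This proves Theorem \ref{T2}.

\section{Concluding remarks}

Both outcomes of transverse instability occur for equation (\ref{B}). Just
above the critical speed, a long transverse mode slows one stretch of the
crest, all its low harmonics act in the same direction, and the wave is
carried towards the singular solution (\ref{star}). The virial criterion
converts this approach into a proof of collapse. Near the speed $1$, on
cylinders satisfying (\ref{window}), the wave may have many unstable modes but
has too little energy to collapse.

The results have limits. The constant $c_1$ comes from a compactness argument
and is not explicit, so Theorem \ref{T1} is not known to cover the speed
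$c=\frac34$ simulated in \cite{BBD}. The collapsing perturbations are
specially chosen, and we do not claim that typical ones collapse. The
constant $\frac49$ in (\ref{window}) has not been optimised.

The energy barrier of \S\ref{S7} has no counterpart on the plane, where the
line wave has infinite energy. It remains open whether Theorem \ref{T1} holds
on $\R^2$ for every $|c|<1$.

\end{document}
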